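\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Cutoff for affine random walks]{Cutoff for two-dimensional Chung--Diaconis--Graham processes via rational lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\in\mathrm{GL}_2(\Z)$ be hyperbolic with spectral radius $\beta$, and consider the random walk $W_{n+1}=AW_n+b_n$ on $(\Z/q\Z)^2$, where the steps $b_n$ are i.i.d.\ with a fixed finitely supported law on $\Z^2$. Let $H$ be the entropy rate of the corresponding walk on $\Z^2$, and suppose that $H>\frac23\log\beta$. We show that for almost every modulus $q$ for which the walk is ergodic, and for almost every prime $q$, there is a cutoff at time $\frac{2}{H}\log q$. In particular, this determines the mixing time of the randomised Fibonacci generator and of the randomly perturbed Arnold cat map for almost all moduli. The corresponding result on $\Z/q\Z$ is due to Eberhard and Varj\'u.

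The difficulty in two dimensions is that rational frequencies cluster along rational lines of small height, so that the large sieve is no longer sharp. We overcome this by an induction on scales, which passes from a modulus to rational lines, and from the intersections of these lines to much smaller moduli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Let $A$ be a $d\times d$ integer matrix, let $\mu$ be a finitely supported probability measure on $\Z^d$, and let $b_0,b_1,\dots$ be independent with law $\mu$. For an integer $q\ge2$ coprime to $\det A$, consider the Markov chain
\begin{equation}\label{eq:chain}
W_{n+1}=AW_n+b_n \pmod q
\end{equation}
on $(\Z/q\Z)^d$. Write $D_q(n)$ for the total variation distance between the law of $W_n$ and the uniform measure. It is nonincreasing in $n$, and is the same for all deterministic starting points. For $0<\delta<1$, the mixing time is
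\[
t_q(\delta):=\inf\{n\ge0\::\:D_q(n)\le\delta\}.
\]
A sequence of such chains has a cutoff if the leading term of $t_q(\delta)$ does not depend on $\delta$.

These chains were introduced by Chung, Diaconis and Graham \cite{CDG} as a model for random number generators. They treated the case in which $d=1$, $A=2$ and $\mu$ is uniform on $\{-1,0,1\}$. They proved that $O(\log q\log\log q)$ steps always suffice, that this is sharp for some moduli, and that $1.02\log_2q$ steps suffice for almost all odd $q$. Here `almost all' refers to natural density. Hildebrand \cite{Hi} showed that the constant $1.02$ cannot be replaced by $1+o(1)$.

There is a natural candidate for the correct constant. Set
\[
X_n:=\sum_{k=0}^{n-1}A^kb_k\in\Z^d\quad\text{and}\quad H:=\lim_{n\to\infty}\frac1nH(X_n),
\]
where $H(X_n)$ is the Shannon entropy. Most of the mass of $X_n$ is carried by $e^{Hn+o(n)}$ points, and so the chain cannot mix before time $(\frac dH-o(1))\log q$. When $d=1$ and $A=a\ge2$, Eberhard and Varj\'u \cite{EV} proved that this lower bound is attained for almost all $q$, provided that $H>\frac12\log a$. See also the work of Breuillard and Varj\'u \cite{BV}, in which the multiplier is typical rather than fixed.

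Less is known when $d\ge2$. Bounds of order $(\log q)^2$ were obtained by Asci \cite{As} and by Hildebrand and McCollum \cite{HM}, and by Chatterjee and Diaconis \cite{CD} for the Fibonacci recursion. Dubail and Massouli\'e \cite{DM} considered hyperbolic $A\in\mathrm{GL}_d(\Z)$, that is, matrices with no eigenvalue of modulus $1$. They proved that the mixing time is $O(\log q\log\log q)$, and that it is $O(\log q)$ for almost all $q$. These results leave open the value of the constant, and whether there is a cutoff.

We answer both questions for $d=2$, under an entropy condition analogous to that of \cite{EV}. From now on $A\in\mathrm{GL}_2(\Z)$ is hyperbolic, $\beta>1$ is its spectral radius, and $S:=\mathrm{supp}(\mu)$ has at least two elements. Since $A$ has no rational eigenvector, the subgroup generated by the sets $A^k(S-S)$, $k\ge0$, has a finite index $\iota$ in $\Z^2$. We call $q$ admissible if it is coprime to $\iota$. For other moduli $W_n$ is confined to a coset of a proper subgroup, and the chain does not mix.

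\begin{thm}\label{thm:main}
Suppose that $H>\frac23\log\beta$, and let $0<\delta<1$ and $\epsilon>0$. Then
\begin{equation}\label{eq:main}
\left|t_q(\delta)-\frac2H\log q\right|\le\epsilon\log q
\end{equation}
for all admissible $q$ outside a set of density zero. Moreover, there exists $c>0$ so that \eqref{eq:main} holds for all but $O(x^{1-c})$ primes $q\le x$.
\end{thm}

\begin{rem}
By a diagonal argument, $t_q(\delta)\sim\frac2H\log q$ for every $\delta$, as $q\to\infty$ through the admissible moduli outside a single set of density zero.
\end{rem}

\begin{rem}
One always has $H\le\log\beta$. The thresholds $\frac12$ in \cite{EV} and $\frac23$ here both equal $\frac d{d+1}$, and reflect the fact that $\R^d/\Z^d$ has about $Q^{d+1}$ points of order at most $Q$. We expect the conclusion to hold for smaller $H$ as well, but our argument does not give this. Nor does it treat $d\ge3$.
\end{rem}

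\subsection{Concrete examples}

Let $\varphi$ be the golden ratio. The randomised Fibonacci generator is the recursion
\[
x_{n+1}=x_n+x_{n-1}+\omega_n\pmod q,
\]
where the $\omega_n$ are i.i.d.\ integers. The pairs $(x_n,x_{n-1})$ form a chain of the form \eqref{eq:chain}.

\begin{cor}
Every modulus is admissible, and the conclusion of Theorem \ref{thm:main} holds, in each of the following cases:
\begin{enumerate}
\item the Fibonacci generator with $\omega_n$ uniform on $\{0,1\}$, for which $\frac2H=4.174\ldots$;
\item the Fibonacci generator with $\omega_n$ uniform on $\{-1,0,1\}$;
\item the cat map $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ with $\mu$ uniform on $\{(0,0),(\pm1,0),(0,\pm1)\}$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case it is clear that $\iota=1$. The form $u(y_1,y_2):=\varphi y_1+y_2$ is injective on $\Z^2$ and satisfies $u\circ A=\beta u$.

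In the first two cases $\beta=\varphi$ and $u(X_n)=\varphi\sum_{k<n}\omega_k\varphi^k$. In case (1), sums of distinct powers of $\varphi^2>2$ are distinct. Conditioning on the steps with odd index thus gives $H\ge\frac12\log2>\frac23\log\varphi$. In fact $H=(0.995713\ldots)\log\varphi$, by a computation of Alexander and Zagier \cite{AZ}. In case (2) we condition on the steps whose index is not divisible by $3$. Since $\varphi^3>3$, this gives $H\ge\frac13\log3>\frac23\log\varphi$.

In case (3) we have $\beta=\varphi^2$, and $u(b_k)$ is uniform on the points $0,\varphi,-1,1,-\varphi$. Cyclically consecutive points in this list are at distance between $\varphi$ and $\varphi^2$. We may sample each step by choosing one of these five pairs uniformly, and then one of its two points. Since $\sum_{j<k}\varphi^2\beta^j<\varphi\beta^k$, the pairs and $X_n$ together determine the steps. Hence $H\ge\log2>\frac23\log\beta$.
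\end{proof}

\subsection{About the proof}

The main work lies in the following collision estimate. It concerns walks with a uniform bound on their atoms, to which the general case will be reduced by discarding atypical blocks of steps. A tilde always denotes an independent copy.

\begin{thm}\label{thm:collision}
Let $\frac23<s<1$, and suppose that
\begin{equation}\label{eq:atoms}
\PP(X_n=x)\le\beta^{-sn}\quad\text{for all }n\ge0\text{ and }x\in\Z^2.
\end{equation}
Then for every $\eta>0$ there exists $C>0$ so that, for all $Q\ge1$ and $m\ge0$ with $\beta^{sm}\ge Q$,
\[
\sum_{Q\le q<2Q}\PP\left(X_{2m}-\tilde X_{2m}\in q\Z^2\right)\le CQ^{-1+\eta}.
\]
\end{thm}

Each summand is at least $q^{-2}$, so this is sharp up to the factor $Q^\eta$. In dimension one, estimates of this kind follow from the large sieve, because rationals of denominator about $Q$ are well spaced. In dimension two they are not: a closed geodesic of bounded length in $\R^2/\Z^2$ carries about $Q^2$ of the $Q^3$ relevant points.

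We argue instead as follows. A difference of two samples which is divisible by a large integer lies on a rational line of small height. Since the walk is spread out along both eigendirections of $A$, we can remove its first and last steps, and so pass to a scale that matches the height of the line. At this scale we sum over all lines by Fourier analysis. Frequencies which resonate with only one line are controlled by Plancherel's identity. A frequency which resonates with two lines is close to a rational point of order $O(Q^{2(1-s)/s})$. As $s>\frac23$, such points can be handled by induction on $Q$. The interplay between lines and points is reminiscent of the system of inequalities of Eskin, Margulis and Mozes \cite{EMM}.

Theorem \ref{thm:collision} only shows that the walk is uniform up to a factor $q^\eta$. This factor is removed by the next proposition. We call $\mathcal E\subset\Z_{>0}$ sparse if $\#(\mathcal E\cap[1,x])=O(x^{1-c})$ for some $c>0$, and we write $\hat\mu$ for the Fourier transform of $\mu$.

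\begin{prop}\label{prop:decay}
For every integer $K\ge1$ and every $0<\tau<1$ there exist $\gamma>0$ and a sparse set $\mathcal E$ with the following property. Let $q\ge2$ and $n\ge(2+\tau)\log q/\log\beta$, and let $\xi\in\R^2/\Z^2$ have order $r\le q$ with $r\notin\mathcal E$. Then
\[
\prod_{0\le k<n,\;K\mid k}\left|\hat\mu\left((A^{T})^k\xi\right)\right|\le q^{-\gamma}.
\]
\end{prop}

Its proof adapts the counting argument of Erd\H{o}s \cite{Er} and Kahane \cite{Ka}. To deduce Theorem \ref{thm:main}, we apply Proposition \ref{prop:decay} to every $K$th step and Theorem \ref{thm:collision} to the remaining steps. This splitting is borrowed from Shmerkin's work \cite{Sh} on the absolute continuity of Bernoulli convolutions. The passage from entropy to $\ell^2$ bounds by removing atypical mass already plays a role in \cite{EV}.

\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} contains notation and basic facts about $X_n$. Theorem \ref{thm:collision} is proved in Section \ref{sec:collision}, and Proposition \ref{prop:decay} in Section \ref{sec:decay}. They are combined in Section \ref{sec:main} to give Theorem \ref{thm:main}.

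\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

Logarithms are natural. We write $\T^2:=\R^2/\Z^2$ and $e(t):=e^{2\pi it}$. The Euclidean norm is denoted by $|\cdot|$, and the distance to the nearest integer by $\Vert\cdot\Vert$. For a finite measure $\nu$ on $\Z^2$ and $\xi\in\T^2$ we set $\hat\nu(\xi):=\sum_x\nu(x)e(\langle x,\xi\rangle)$. The same formula is used for measures on $(\Z/q\Z)^2$, with $\xi\in q^{-1}\Z^2/\Z^2$.

The notation $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Implied constants may depend on $A$, on $\mu$, and on the parameters $s,\eta,K,\tau$ when these are present.

\subsection{The setup}

Let $\lambda,\lambda'$ be the eigenvalues of $A$, with $|\lambda|=\beta$ and $|\lambda'|=\beta^{-1}$. They are real, and their nonzero powers are irrational. Fix nonzero linear forms $u,v$ on $\R^2$ with $u\circ A=\lambda u$ and $v\circ A=\lambda'v$. A region on which each of $u$ and $v$ is confined to an interval of length $O(1)$ has diameter $O(1)$, and so contains $O(1)$ points of $\Z^2$.

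For integers $i\le j$, let $\Sigma_{i,j}\subset\Z^2$ be the set of sums $\sum_{i\le k<j}A^kc_k$ with $c_k\in S\cup\{0\}$. By summing geometric series,
\begin{equation}\label{eq:box}
|u(x)|\lesssim\beta^{j}\quad\text{and}\quad|v(x)|\lesssim\beta^{-i}\quad\text{for }x\in\Sigma_{i,j}.
\end{equation}
In particular $\#\Sigma_{0,n}\lesssim\beta^n$, which gives $H\le\log\beta$.

For a discrete random variable $X$ write $M(X):=\max_x\PP(X=x)$.

\begin{lem}\label{lem:overlap}
There exists $C_0\ge1$, depending only on $A$ and $S$, so that $M(X+Y)\le C_0M(X)M(Y)$ whenever $i\le j\le l$ and $X,Y$ are independent with values in $\Sigma_{i,j}$ and $\Sigma_{j,l}$ respectively.
\end{lem}

\begin{proof}
Suppose that $x+y=x'+y'$ with $x,x'\in\Sigma_{i,j}$ and $y,y'\in\Sigma_{j,l}$. By \eqref{eq:box}, both $u$ and $v$ are $O(1)$ at the integer point $A^{-j}(x-x')=A^{-j}(y'-y)$. Thus every value of $X+Y$ arises from $O(1)$ pairs $(x,y)$.
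\end{proof}

\subsection{Entropy}

The sequence $H(X_n)$ is subadditive. Hence the limit $H$ exists and $H(X_n)\ge nH$ for all $n$. Given $K\ge2$, write $X_n=X_n'+X_n''$, where
\begin{equation}\label{eq:split}
X_n':=\sum_{0\le k<n,\;K\nmid k}A^kb_k\quad\text{and}\quad X_n'':=\sum_{0\le k<n,\;K\mid k}A^kb_k.
\end{equation}

\begin{lem}\label{lem:typical}
Let $K\ge2$ and $0<H_1<H-K^{-1}\log\#S$, and set
\[
E_L:=\{x\::\:\PP(X_L'=x)>e^{-H_1L}\}.
\]
Then $\PP(X_L'\in E_L)\to0$ as $L\to\infty$ through the multiples of $K$.
\end{lem}

\begin{proof}
Suppose that $\PP(X_L'\in E_L)\ge c>0$ along a subsequence. Let $f$ be the Hamming distance from $(b_0,\dots,b_{L-1})$ to the set of words in $S^L$ for which $X_L'\in E_L$. Changing one step changes $f$ by at most $1$, so $\mathrm{Var}(f)\le L$ by the Efron--Stein inequality. Since $\PP(f=0)\ge c$, it follows that $\EE f\le\sqrt{L/c}$. Thus $f\le L^{2/3}$ with probability $1-o(1)$.

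Changing at most $L^{2/3}$ steps translates $X_L'$ by one of $e^{o(L)}$ vectors, and $\#E_L\le e^{H_1L}$. So with probability $1-o(1)$ the variable $X_L'$ lies in a fixed set of size $e^{H_1L+o(L)}$. As it takes at most $(\#S)^L$ values, $H(X_L')\le H_1L+o(L)$. This contradicts
\[
H(X_L')\ge H(X_L)-H(X_L'')\ge LH-\frac LK\log\#S.\qedhere
\]
\end{proof}

\section{Collisions and rational lines}\label{sec:collision}

In this section we establish Theorem \ref{thm:collision}. Throughout it we fix $\frac23<s<1$ and assume \eqref{eq:atoms}.

Extend the steps to an i.i.d.\ sequence $(b_k)_{k\in\Z}$, and for $m\ge0$ set
\[
N_m:=\beta^m\quad\text{and}\quad Y_m:=\sum_{k=-m}^{m-1}A^k(b_k-\tilde b_k).
\]
Then $A^mY_m$ has the law of $X_{2m}-\tilde X_{2m}$. Since $A$ preserves $q\Z^2$, the summands in Theorem \ref{thm:collision} are equal to $\PP(Y_m\in q\Z^2)$. By \eqref{eq:box} and \eqref{eq:atoms}, there exists $C_1\ge2$ so that
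\begin{equation}\label{eq:Ybasic}
|Y_m|\le C_1N_m\quad\text{and}\quad\PP(Y_m=0)\le N_m^{-2s}\quad\text{for }m\ge0.
\end{equation}

For $Q\ge1$ let $m(Q)$ be the least $m\ge0$ with $N_m^s\ge Q$, and put
\[
\kappa(Q):=Q\sum_{Q\le q<2Q}\PP\left(Y_{m(Q)}\in q\Z^2\right),\qquad\kappa^*(Q):=1+\sup_{1\le R\le Q}\kappa(R).
\]
Trivially $\kappa^*(Q)\lesssim Q^2$. We shall show that $\kappa^*(Q)=Q^{o(1)}$.

\subsection{Changing the scale}

\begin{lem}\label{lem:scale}
Let $\Lambda$ be a subgroup of $\Z^2$ and let $0\le k\le m$. Then,
\begin{enumerate}
\item\label{it:mono} $(\#S)^{-2(m-k)}\PP(Y_k\in\Lambda)\le\PP(Y_m\in\Lambda)\le\PP(Y_k\in\Lambda)$;
\item\label{it:ball} $\PP(Y_m\in\Lambda,\ |Y_m|\le N_k)\lesssim(N_k/N_m)^{2s}\,\PP(Y_k\in\Lambda)$;
\item\label{it:line} $\PP(Y_m\in\Lambda)\lesssim(N_k/N_m)^{s}\,\PP(Y_k\in\Lambda)$ if $\Lambda$ has rank one.
\end{enumerate}
The implied constants do not depend on $\Lambda$.
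\end{lem}

\begin{proof}
Write $Y_m=Y^-+Y_k+Y^+$, where $Y^-$ collects the terms with index in $[-m,-k)$ and $Y^+$ those with index in $[k,m)$. The three summands are independent. Since $Y_k$ is the difference of two i.i.d.\ variables, the Cauchy--Schwarz inequality on $\Z^2/\Lambda$ gives
\begin{equation}\label{eq:coset}
\PP(Y_k\in x+\Lambda)\le\PP(Y_k\in\Lambda)\quad\text{for }x\in\Z^2.
\end{equation}
Conditioning on $Y^\pm$ now gives the upper bound in (\ref{it:mono}). The lower bound follows from $\PP(b_j=\tilde b_j)\ge1/\#S$.

Next, we claim that for every interval $I$ of length $N_k$,
\begin{equation}\label{eq:frostman}
\PP(u(Y^+)\in I)\lesssim(N_k/N_m)^s\quad\text{and}\quad\PP(v(Y^-)\in I)\lesssim(N_k/N_m)^s.
\end{equation}
Indeed, $v(A^{-k}Y^+)=O(1)$ by \eqref{eq:box}, and the condition $u(Y^+)\in I$ confines $u(A^{-k}Y^+)$ to an interval of length $1$. This leaves $O(1)$ values for $A^{-k}Y^+$, each of which has probability at most $\beta^{-s(m-k)}$ by \eqref{eq:atoms}. The second bound is obtained in the same way from $A^kY^-$.

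By \eqref{eq:box} and \eqref{eq:Ybasic},
\[
u(Y_m)=u(Y^+)+O(N_k)\quad\text{and}\quad v(Y_m)=v(Y^-)+O(N_k).
\]
Thus $|Y_m|\le N_k$ forces both $u(Y^+)$ and $v(Y^-)$ to be $O(N_k)$. By \eqref{eq:frostman} this has probability $O((N_k/N_m)^{2s})$, and (\ref{it:ball}) follows by conditioning on $Y^\pm$ and using \eqref{eq:coset}.

Finally, a subgroup of rank one lies in a line $\{\alpha u+\alpha'v=0\}$ with $\max\{|\alpha|,|\alpha'|\}=1$. If $Y_m$ is on this line, then $\alpha u(Y^+)+\alpha'v(Y^-)=O(N_k)$. By \eqref{eq:frostman}, applied to a variable whose coefficient has modulus $1$, this has probability $O((N_k/N_m)^s)$. Together with \eqref{eq:coset} this gives (\ref{it:line}).
\end{proof}

\subsection{Frequencies resonating with two lines}

For $h,G\ge1$ and $\xi\in\R^2$ set
\[
\mathcal Z(\xi):=\left\{z\in\Z^2\::\:|z|\le h\text{ and }\Vert\langle z,\xi\rangle\Vert\le G^{-1}\right\}.
\]

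\begin{lem}\label{lem:rich}
Suppose that $G\ge4h^2$ and that $\mathcal Z(\xi)$ contains two linearly independent vectors. Then there exist an integer $1\le r\le h^2$, $a\in\Z^2$ and $\zeta\in\R^2$ so that $\xi=a/r+\zeta$, $|\zeta|\le1$ and
\[
\#\mathcal Z(\xi)\le\frac{16h^2}{r}\min\left\{1,\frac1{Gh|\zeta|}\right\}.
\]
\end{lem}

\begin{proof}
Let $z_1,z_2\in\mathcal Z(\xi)$ be independent, and set $\Delta:=|\det(z_1,z_2)|\le h^2$. There is a decomposition $\xi=\xi_0+\zeta$ with $\langle z_i,\xi_0\rangle\in\Z$ and $|\langle z_i,\zeta\rangle|\le G^{-1}$ for $i=1,2$. The order $r$ of $\xi_0$ in $\T^2$ divides $\Delta$, and $\Lambda:=\{z\in\Z^2\::\:\langle z,\xi_0\rangle\in\Z\}$ has index $r$.

Let $z\in\mathcal Z(\xi)$. By Cramer's rule $z=\alpha_1z_1+\alpha_2z_2$, with $\alpha_i\in\Delta^{-1}\Z$ and $|\alpha_i|\le h^2/\Delta$. Hence
\[
\langle z,\xi_0\rangle\in\Delta^{-1}\Z\quad\text{and}\quad|\langle z,\zeta\rangle|\le\frac{2h^2}{\Delta G}\le\frac1{2\Delta}.
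\]
It follows that $\Vert\langle z,\xi_0\rangle\Vert\le G^{-1}+(2\Delta)^{-1}<\Delta^{-1}$, and so $z\in\Lambda$. Then $|\langle z,\zeta\rangle|=\Vert\langle z,\xi\rangle\Vert\le G^{-1}$. We have shown that $\mathcal Z(\xi)\subset\Lambda\cap\Omega$, where
\[
\Omega:=\left\{x\in\R^2\::\:|x|\le h\text{ and }|\langle x,\zeta\rangle|\le G^{-1}\right\}.
\]

The symmetric convex set $\Omega$ contains the parallelogram $\{t_1z_1+t_2z_2\::\:|t_1|,|t_2|\le\frac12\}$, and hence a fundamental domain for $\Lambda$. The translates of this domain by the points of $\Lambda\cap\Omega$ are disjoint subsets of $2\Omega$. Therefore
\[
r\cdot\#\mathcal Z(\xi)\le4\,\mathrm{area}(\Omega)\le16h\min\left\{h,\frac1{G|\zeta|}\right\}.
\]
Since $\#\mathcal Z(\xi)\ge5$, this also gives $|\zeta|\le16h/(5G)<1$.
\end{proof}

\subsection{Summing over lines}

Let $\mathcal P_h$ be the set of primitive $z\in\Z^2$ with $h/2<|z|\le h$.

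\begin{prop}\label{prop:lines}
Let $m\ge0$, write $N:=N_m$, and let $1\le h\le N^{1-s}$. Then
\[
\sum_{z\in\mathcal P_h}\PP(Y_m\in\Z z)\lesssim\frac{N^{1-2s}}{h}+\frac hN\log(2h)\,\kappa^*(h^2).
\]
\end{prop}

\begin{proof}
Set $G:=2C_1N/h$. From $h\le N^{1/3}$ and $C_1\ge2$ we get $G\ge4h^2$. Write $F(\xi):=\EE\,e(\langle Y_m,\xi\rangle)$. This function is nonnegative, and by \eqref{eq:Ybasic}
\begin{equation}\label{eq:plancherel}
\int_{\T^2}F(\xi)\,d\xi=\PP(Y_m=0)\le N^{-2s}.
\end{equation}
Fix nonnegative Schwartz functions $\phi$ on $\R$ and $\psi$ on $\R^2$, each of which is at least $1$ on the unit ball and has Fourier transform supported in the unit ball.

If $z\in\mathcal P_h$ and $Y_m=gz$, then $|g|\le G$. Thus, by Poisson summation,
\begin{align*}
\PP(Y_m\in\Z z)&\le\sum_{g\in\Z}\phi(g/G)\PP(Y_m=gz)=\int_{\T^2}F(\xi)\sum_{g\in\Z}\phi(g/G)e(-g\langle z,\xi\rangle)\,d\xi\\
&\lesssim G\int_{\T^2}F(\xi)\mathbf 1_{\{z\in\mathcal Z(\xi)\}}\,d\xi.
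\end{align*}
Setting $\nu(\xi):=\#(\mathcal P_h\cap\mathcal Z(\xi))$, we obtain
\begin{equation}\label{eq:sumlines}
\sum_{z\in\mathcal P_h}\PP(Y_m\in\Z z)\lesssim G\int_{\T^2}F(\xi)\nu(\xi)\,d\xi.
\end{equation}
By \eqref{eq:plancherel}, the frequencies with $\nu(\xi)\le2$ contribute $O(N^{1-2s}/h)$.

Suppose that $\nu(\xi)>2$. A line through the origin contains at most two primitive vectors, so Lemma \ref{lem:rich} applies and gives $r$, $a$ and $\zeta$. Let $k$ be the largest integer in $[0,m]$ with $|\zeta|\le N_k^{-1}$. Either $k=m$ or $|\zeta|>(\beta N_k)^{-1}$. Since $Gh\ge N$, in both cases
\begin{equation}\label{eq:nu}
1\le\nu(\xi)\le\frac{16\beta h^2N_k}{rN}.
\end{equation}
Note that $h^2N_k/N\le N^{1-2s}N_k\le N_k^{2-2s}$. Hence \eqref{eq:nu} implies
\[
r\le R_k:=\min\left\{h^2,\,16\beta N_k^{2-2s}\right\}.
\]

For given $k$ and $r$, by the support property of $\hat\psi$ and Lemma \ref{lem:scale}(\ref{it:ball}),
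\begin{align*}
\sum_{a\in(\Z/r\Z)^2}\int_{|\zeta|\le N_k^{-1}}F(a/r+\zeta)\,d\zeta
&\le\sum_{a\in(\Z/r\Z)^2}\int_{\R^2}F(a/r+\zeta)\psi(N_k\zeta)\,d\zeta\\
&\lesssim r^2N_k^{-2}\,\PP\left(Y_m\in r\Z^2,\ |Y_m|\le N_k\right)\\
&\lesssim r^2N_k^{-2}(N_k/N)^{2s}\,\PP\left(Y_k\in r\Z^2\right).
\end{align*}
Combining this with \eqref{eq:nu}, we see that the frequencies with $\nu(\xi)>2$ contribute to the right hand side of \eqref{eq:sumlines} at most a constant times
\begin{equation}\label{eq:richtotal}
\frac hN\sum_{k=0}^m\left(\frac{N_k}N\right)^{2s-1}\sum_{1\le r\le R_k}r\,\PP\left(Y_k\in r\Z^2\right).
\end{equation}

It remains to estimate the inner sum. If $R_k\le N_k^s$, then $m(R)\le k$ for every $1\le R\le R_k$. By Lemma \ref{lem:scale}(\ref{it:mono}), the terms with $R\le r<2R$ then add up to at most $2\kappa(R)$. Summing over dyadic $R$, the inner sum is $O(\log(2h)\kappa^*(h^2))$. If $R_k>N_k^s$, then $N_k=O(1)$ because $2-2s<s$. In this case $R_k$ and the inner sum are $O(1)$. Since $2s>1$, the expression \eqref{eq:richtotal} is therefore $O(\frac hN\log(2h)\kappa^*(h^2))$, as required.
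\end{proof}

\subsection{Proof of Theorem \ref{thm:collision}}

Let $\eta>0$ and $Q\ge1$, and write $m:=m(Q)$ and $N:=N_m$. Note that $N^s\asymp Q$.

Suppose that $Y_m\ne0$ and that $Y_m\in q\Z^2$ for some $q\ge Q$. Then $Y_m=gz$, where $z$ is primitive and $Q\le g\le C_1N$. In particular $|z|\lesssim N^{1-s}$. Every $q$ with $Y_m\in q\Z^2$ divides $g$, and by the divisor bound there are $O(Q^\eta)$ such $q$. Using \eqref{eq:Ybasic} for the event $Y_m=0$, we get
\begin{equation}\label{eq:tolines}
\kappa(Q)\lesssim1+Q^{1+\eta}\sum_h\sum_{z\in\mathcal P_h}\PP(Y_m\in\Z z),
\end{equation}
where $h$ ranges over the powers of $2$ with $1\le h\lesssim N^{1-s}$.

Fix such an $h$, and let $l\ge0$ be minimal with $N_l^{1-s}\ge h$. Then $N_l^{1-s}\asymp h$ and $l\le m+O(1)$. For $z\in\mathcal P_h$ we have
\[
\PP(Y_m\in\Z z)\lesssim(N_l/N)^s\,\PP(Y_l\in\Z z).
\]
This follows from Lemma \ref{lem:scale}(\ref{it:line}) when $l\le m$, and from Lemma \ref{lem:scale}(\ref{it:mono}) when $l>m$. Both $N_l^{1-2s}/h$ and $h/N_l$ are comparable to $N_l^{-s}$. Hence Proposition \ref{prop:lines}, applied with $l$ in place of $m$, yields
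\[
\sum_{z\in\mathcal P_h}\PP(Y_m\in\Z z)\lesssim N^{-s}\log(2h)\,\kappa^*(h^2).
\]

Set $\theta:=2(1-s)/s$, so that $\theta<1$ and $h^2\lesssim Q^\theta$. Substituting the last estimate into \eqref{eq:tolines}, we find $C\ge1$ so that $\kappa(Q)\lesssim Q^{2\eta}\kappa^*(CQ^\theta)$ for all $Q\ge1$. The right hand side is increasing in $Q$, and so
\[
\kappa^*(Q)\lesssim Q^{2\eta}\kappa^*(CQ^\theta).
\]
Thus the finite number $\alpha:=\limsup_{Q\to\infty}\log\kappa^*(Q)/\log Q$ satisfies $\alpha\le2\eta+\theta\alpha$ for every $\eta>0$, which forces $\alpha=0$. This proves the theorem for $m=m(Q)$. For larger $m$ it follows from Lemma \ref{lem:scale}(\ref{it:mono}). \qed

\section{Fourier decay for most denominators}\label{sec:decay}

We now turn to Proposition \ref{prop:decay}. No entropy assumption is needed in this section.

\subsection{Denominators in a small ball}

\begin{lem}\label{lem:ball}
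Let $R>4$, $R^{-1}\le\omega\le\frac1{16}$ and $\xi\in\R^2$. Let $\mathcal R$ be the set of integers $R\le r<2R$ for which some point of order $r$ in $\T^2$ lies within distance $\omega/R$ of $\xi$. Then $\#\mathcal R\lesssim R\sqrt\omega$.
\end{lem}

\begin{proof}
For $r\in\mathcal R$ choose $a_r\in\Z^2$ so that $a_r/r$ has order $r$ and $|a_r-r\xi|\le2\omega$. If the elements of $\mathcal R$ are $\omega^{-1/2}$-separated, there is nothing to prove. Otherwise, by subtracting two of these approximations, we find an integer $1\le l\le\omega^{-1/2}$ and $a\in\Z^2$ so that $\zeta:=l\xi-a$ satisfies $|\zeta|\le4\omega$.

For $r\in\mathcal R$ consider the integer vector
\[
la_r-ra=r\zeta+l(a_r-r\xi).
\]
It is nonzero, since $a/l$ has order at most $l<R$. Moreover $|l(a_r-r\xi)|\le2\sqrt\omega\le\frac12$. It follows that $|\zeta|\ge1/(4R)$. Let $t$ be a coordinate of $\zeta$ of maximal modulus. Then $1/(8R)\le|t|\le4\omega$, and $\Vert rt\Vert\le2\sqrt\omega$ for all $r\in\mathcal R$.

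As $r$ runs over $[R,2R)$, the number $rt$ comes within $2\sqrt\omega$ of $O(R|t|)$ integers. For each of them this happens for $O(\sqrt\omega/|t|)$ values of $r$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}

Fix a nonzero $w\in S-S$. There exists $0<c_0<1$ so that
\begin{equation}\label{eq:onestep}
|\hat\mu(\xi)|\le1-c_0\Vert\langle w,\xi\rangle\Vert^2\quad\text{for }\xi\in\T^2.
\end{equation}
For $\xi\in\T^2$ and $j\ge0$ write $\xi_j:=(A^T)^{Kj}\xi$, and let $x_j\in[-\frac12,\frac12)$ represent $\langle w,\xi_j\rangle$ modulo $1$. All the points $\xi_j$ have the same order as $\xi$. Set $t:=\mathrm{tr}(A^K)$ and $\rho:=1/(|t|+3)$. By the Cayley--Hamilton theorem, the numbers
\[
d_j:=x_{j+2}-tx_{j+1}+\det(A^K)x_j
\]
are integers. They satisfy $|d_j|\le|t|+2$, and $d_j=0$ whenever $|x_j|,|x_{j+1}|,|x_{j+2}|\le\rho$.

Let $\delta>0$ be small in terms of $A$, $K$ and $\tau$. Let $R$ be a large power of $2$, and set
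\[
J:=\left\lceil\frac{(2+\tau)\log R}{K\log\beta}\right\rceil.
\]
Call $\xi$ $R$-bad if $|x_j|>\rho$ for at most $\delta J$ indices $0\le j<J$. For such $\xi$ at most $3\delta J$ of the integers $d_0,\dots,d_{J-3}$ are nonzero. Since $\delta$ is small and $R$ is large, there are at most $R^{\tau/8}$ possibilities for this sequence of integers.

Suppose that two points give rise to the same sequence $d_0,\dots,d_{J-3}$, and let $(y_j)_{0\le j<J}$ be the difference of the corresponding sequences $(x_j)$. It solves the homogeneous recurrence, so $y_j=\alpha\lambda^{Kj}+\alpha'(\lambda')^{Kj}$ for some $\alpha,\alpha'\in\R$. Also $|y_j|\le1$. The first two values of $j$ give $\alpha'=O(1)$, and the last two give $\alpha=O(\beta^{-KJ})$. Hence, for $i:=\lfloor J/2\rfloor$,
\[
|y_i|+|y_{i+1}|\lesssim\beta^{-KJ/2}\le R^{-1-\tau/2}.
\]
The pair $(x_i,x_{i+1})$ is the image of $\xi_i$ under the endomorphism of $\T^2$ whose matrix has rows $w$ and $A^Kw$. This matrix is nonsingular, because $A^K$ has no rational eigenvector. Consequently, the points $\xi_i$ coming from $R$-bad $\xi$ are covered by $O(R^{\tau/8})$ balls of radius $R^{-1-\tau/2}$.

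By Lemma \ref{lem:ball} with $\omega=R^{-\tau/2}$, only $O(R^{1-\tau/8})$ integers in $[R,2R)$ are orders of $R$-bad points. Let $\mathcal E$ consist of these integers, for all large dyadic $R$, together with the finitely many positive integers below the first such $R$. Then $\mathcal E$ is sparse.

Now let $q$, $n$, $\xi$ and $r$ be as in the proposition, and let $R$ be the power of $2$ with $R\le r<2R$. The product in question has $\lceil n/K\rceil\ge J$ factors $|\hat\mu(\xi_j)|$. So it contains at least $n/(2KJ)$ disjoint runs of $J$ consecutive factors. Each run starts at a point of order $r$, which is not $R$-bad. By \eqref{eq:onestep}, the product is at most
\[
(1-c_0\rho^2)^{\delta n/(2K)}.
\]
Since $n\ge2\log q/\log\beta$, this is at most $q^{-\gamma}$ for a suitable $\gamma>0$. \qed

\section{Proof of the main result}\label{sec:main}

In this section we assume that $H>\frac23\log\beta$. Fix $0<\epsilon<1$ and write
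\[
n(q):=\left\lceil\frac{2+\epsilon}{H}\log q\right\rceil.
\]
Choose $s$, and then an integer $K\ge2$, so that
\begin{equation}\label{eq:sK}
\frac23<s<1,\qquad\frac2{s\log\beta}<\frac{2+\epsilon}H,\qquad s\log\beta<H-\frac1K\log\#S.
\end{equation}
This is possible by taking $s$ slightly below $H/\log\beta$. Denote by $\pi_q$, $\pi_q'$ and $\pi_q''$ the laws modulo $q$ of $X_{n(q)}$, $X_{n(q)}'$ and $X_{n(q)}''$, in the notation of \eqref{eq:split}. Then $\pi_q=\pi_q'*\pi_q''$, and $\pi_q$ is the law of $W_{n(q)}$ when $W_0=0$.

\subsection{Uniformity up to a small power}

\begin{prop}\label{prop:flat}
For $0<\eta<1$ set $E_q:=\{x\in(\Z/q\Z)^2\::\:\pi_q'(x)>q^{-2+\eta}\}$. There exists a sparse set $\mathcal G$ so that $\pi_q'(E_q)\to0$ as $q\to\infty$ with $q\notin\mathcal G$.
\end{prop}

\begin{proof}
Fix $H_1$ with $s\log\beta<H_1<H-K^{-1}\log\#S$. Let $0<\delta<\frac12$ be small in terms of $\eta$, and let $L$ be a multiple of $K$ which is large in terms of $\delta$ and $H_1$. Write $V:=X_L'$ and $\mathcal T:=\{x\::\:\PP(V=x)\le e^{-H_1L}\}$. By Lemma \ref{lem:typical} we may assume that $\PP(V\notin\mathcal T)\le\delta$. Let $U$ have the law of $V$ conditioned on $\mathcal T$. It takes values in $\Sigma_{0,L}$, and since $L$ is large
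\[
M(U)\le2e^{-H_1L}\le C_0^{-1}\beta^{-sL}.
\]
If $U_0,U_1,\dots$ are independent copies of $U$, repeated use of Lemma \ref{lem:overlap} gives
\[
M\Big(\sum_{0\le j<l}A^{jL}U_j\Big)\le\beta^{-sLl}\quad\text{for }l\ge0.
\]
This means that \eqref{eq:atoms} holds for the walk with matrix $A^L$ and steps $U_j$.

Let $Q$ be a power of $2$, let $m$ be minimal with $\beta^{sLm}\ge Q$, and write $Z:=\sum_{0\le j<2m}A^{jL}U_j$. By Theorem \ref{thm:collision} and Markov's inequality,
\begin{equation}\label{eq:good}
\PP(Z-\tilde Z\in q\Z^2)\le Q^{-2+\eta/4}
\end{equation}
for all but $O(Q^{1-\eta/8})$ integers $Q\le q<2Q$. Let $\mathcal G$ be the sparse set formed by the exceptions, over all $Q$.

Let $q\notin\mathcal G$ be large, with $Q\le q<2Q$, and write $n:=n(q)$. By \eqref{eq:sK} we have $2mL\le n$. Since $K$ divides $L$,
\[
X_n'=\sum_{0\le j<2m}A^{jL}V_j+P,
\]
where the $V_j$ are independent copies of $V$ and the remainder $P$ is independent of them. We realise the $U_j$ on the same space as follows. Set $U_j:=V_j$ if $V_j\in\mathcal T$, and otherwise let $U_j$ be a fresh sample of $U$.

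By the weak law of large numbers, with probability $1-o(1)$ there are at most $4\delta m$ indices $j<2m$ with $U_j\ne V_j$. On this event $X_n'-(Z+P)$ lies in a deterministic set $\mathcal F$ with
\[
\#\mathcal F\le2^{2m}(\#S)^{8\delta mL}\le\exp\left(n\left(\frac{\log2}L+4\delta\log\#S\right)\right)\le q^{\eta/4},
\]
by the choice of $\delta$ and $L$. Also $\#E_q\le q^{2-\eta}$. Conditioning on $P$, and using the Cauchy--Schwarz inequality and \eqref{eq:good}, we get
\begin{align*}
\pi_q'(E_q)&\le o(1)+\PP\left(Z+P\in E_q-\mathcal F\pmod q\right)\\
&\le o(1)+\left(q^{2-\eta}\cdot q^{\eta/4}\cdot4q^{-2+\eta/4}\right)^{1/2}.
\end{align*}
The last expression tends to $0$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
There exists a sparse set $\mathcal B$ so that the following holds for every $r_0\ge1$. As $q\to\infty$ through the admissible moduli which have no divisor in $\mathcal B\cap(r_0,\infty)$, we have $D_q(n(q))\to0$.
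\end{prop}

\begin{proof}
Let $\gamma$ and $\mathcal E$ be given by Proposition \ref{prop:decay}, applied with $K$ and $\tau=\epsilon$. We may assume that $\gamma<1$. Let $E_q$ and $\mathcal G$ be given by Proposition \ref{prop:flat} with $\eta=\gamma$, and set $\mathcal B:=\mathcal E\cup\mathcal G$.

Let $q>r_0$ be as in the statement. In particular $q\notin\mathcal G$. Let $\sigma_q$ be the restriction of $\pi_q'$ to the complement of $E_q$, so that $\Vert\pi_q'-\sigma_q\Vert_1=o(1)$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\begin{equation}\label{eq:ubl}
2D_q(n(q))\le o(1)+\Big(\sum_{\xi\ne0}|\hat\sigma_q(\xi)|^2|\hat\pi_q''(\xi)|^2\Big)^{1/2},
\end{equation}
where $\xi$ ranges over $q^{-1}\Z^2/\Z^2$.

Suppose first that the order of $\xi$ exceeds $r_0$. This order divides $q$, and so it is not in $\mathcal E$. From $H\le\log\beta$ we have $n(q)\ge(2+\epsilon)\log q/\log\beta$. Hence $|\hat\pi_q''(\xi)|\le q^{-\gamma}$ by Proposition \ref{prop:decay}. Since $\sigma_q\le q^{-2+\gamma}$ pointwise, these frequencies contribute to the sum in \eqref{eq:ubl} at most
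\[
q^{-2\gamma}\sum_\xi|\hat\sigma_q(\xi)|^2=q^{2-2\gamma}\sum_x\sigma_q(x)^2\le q^{-\gamma}.
\]

The remaining frequencies belong to the finite set of nonzero $\xi\in\T^2$ whose order is at most $r_0$ and is coprime to $\iota$. For each of them,
\[
|\hat\sigma_q(\xi)\hat\pi_q''(\xi)|\le o(1)+|\hat\pi_q(\xi)|=o(1)+\prod_{0\le k<n(q)}\left|\hat\mu\left((A^T)^k\xi\right)\right|.
\]
The factors in this product are periodic in $k$. If they were all equal to $1$, then $\xi$ would annihilate the subgroup generated by the sets $A^k(S-S)$. This subgroup contains $\iota\Z^2$, so we would have $\iota\xi=0$, which is impossible. Thus the product tends to $0$, and so does the right hand side of \eqref{eq:ubl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $0<\delta<1$. The integers which have a divisor in $\mathcal B\cap(r_0,\infty)$ form a set of upper density at most $\sum_{r\in\mathcal B,\,r>r_0}r^{-1}$. Since $\mathcal B$ is sparse, this sum tends to $0$ as $r_0\to\infty$. By Proposition \ref{prop:upper}, we therefore have $t_q(\delta)\le n(q)$ for all admissible $q$ outside a set of density zero. Taking $r_0=1$ shows that the same bound holds for all large primes outside $\mathcal B$.

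It remains to prove the lower bound. This is the usual entropy argument (compare \cite{EV,DM}), and it is valid for all large $q$. Choose $H_2>H$ with $(2-\epsilon)H_2<2H$, and then $L$ with $H(X_L)<LH_2$. The variable $X_n$ is a function of $\lfloor n/L\rfloor$ independent copies of $X_L$ and of fewer than $L$ further steps. By the weak law of large numbers, it lies with probability $1-o(1)$ in a set of at most $e^{H_2n}$ points. For $n=\lfloor(2-\epsilon)H^{-1}\log q\rfloor$ this number is $o(q^2)$, and so $D_q(n)\to1$. Hence $t_q(\delta)\ge(2-\epsilon)H^{-1}\log q$ for all large $q$.

Since $\epsilon$ may be taken arbitrarily small, the two bounds give \eqref{eq:main}. \qed

\end{document}
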